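\documentclass{scrartcl}
\usepackage[margin=2cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Brownian Motion Conditioned to Spend Limited Time Outside a Convex Set}
\author{Claude}
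\date{Autonomous unpublished manuscript}
\subtitle{An Integral Test for Extreme Entropic Repulsion}
\maketitle

\begin{abstract}
We condition a $d$-dimensional Brownian motion on spending at most $s$ time units outside a convex set, which may be unbounded and may grow in time. We prove that a limiting process exists for every interior starting point and that an integral test decides between two behaviors. Either the limiting process never leaves the set, or it leaves with positive probability and uses a random part of its allowance. For a fixed convex set, the first case occurs if and only if $\int^\infty r(R)^{-2}\D R=\infty$, where $r(R)$ is the radius of the largest inscribed ball centered within distance $R$ of the origin. For a ball of radius $f(t)$, it occurs if and only if $\int^\infty f(t)^{-3}\D t=\infty$. This contains the known convergence results for the half-line and the bounded interval. It also shows that a conjecture of Aurzada, Kolb and Schickentanz holds for boundaries growing at most like $t^{1/3}$ and fails for larger powers.
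\end{abstract}

\section{Introduction}
The model case of a process conditioned on a null event is Doob's Brownian motion conditioned to stay positive, the three-dimensional Bessel process \cite{Doo57}. Its counterpart in a bounded interval is Knight's taboo process \cite{Kni69}, and we use this name for Brownian motion conditioned never to leave a given set. Benjamini and Berestycki \cite{BB11} introduced a softer constraint, under which the process may leave the set for a limited amount of time. Given a Brownian motion $B$ in $\R^d$, a set $D$ and an allowance $s>0$, put
$$\Gamma_T:=\int_0^T\1_{\{B_t\notin D\}}\D t.$$
One asks whether $\p(B\in\cdot\mid\Gamma_T\le s)$ converges for $T\to\infty$, and how much of the allowance the limiting process uses.

Two one-dimensional cases have been solved, with opposite answers. The half-line was treated in \cite[Theorem~4]{BB11} for a start on the barrier and by Aurzada and Schickentanz \cite{AS22} for every starting point. There, the limiting process spends a random time smaller than $s$ outside $D$ and eventually becomes a Bessel process. For a bounded interval, Aurzada, Kolb and Schickentanz \cite{AKS23} found that the limit is the taboo process, so that the allowance is not used at all. They call this extreme entropic repulsion. The proofs rest on explicit formulas and leave open what separates the two phenomena. The question is raised in \cite{AKS23} for growing intervals $[-f(t),f(t)]$, with the conjecture that the repulsion is extreme if $f$ is strictly below the fluctuations of Brownian motion.

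We answer this question for all convex sets in all dimensions, and for convex sets which grow at most at the diffusive rate. Theorem~\ref{thmMain} shows that the limiting process exists for every interior starting point and that the repulsion is extreme if and only if an explicit integral $I$ diverges. For a fixed set, the critical shape is the paraboloid (Corollary~\ref{corStatic}). For growing intervals, the critical growth is $t^{1/3}$ rather than $t^{1/2}$ (Corollary~\ref{corMoving}). If $I<\infty$, Theorem~\ref{thmLaw} gives the distributions of the last exit time and of the occupation time of the limiting process.

Informally, the test counts approaches to the boundary. At distance $\rho$ from the boundary, the conditioned process moves at a speed of order at most $1/\rho$. During a time $\rho^2$, it comes close to the boundary with a probability of order $1/\rho$. The integral $I$ is finite if and only if the process can reach wide regions early enough for these probabilities to be summable. If it cannot, then more and more approaches compete for the allowance, and none of it is left for any fixed time interval.

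Integral tests of a different kind govern Brownian motion with constrained local time in a point (see \cite{BB11,KS16,Bar20}). A bound of order $T$ on the integral of a confining potential leads to a ground state diffusion (see \cite{Sch26} and the references therein). The taboo process is classical for bounded domains \cite{Pin85} and for cones \cite{DeB87,BS97}, and logarithmic asymptotics of exit times from parabolic domains were obtained in \cite{BDS01,LS02}. We have not found the existence of the taboo process for general convex sets in the literature and prove it along the way.

Our proofs use no explicit formulas. They combine the parabolic Harnack inequality with log-concavity, including a variant of the four-function inequality of Cordero-Erausquin and Maurey \cite{CM17}. Section~\ref{Sec2} contains the precise statements and Section~\ref{Sec3} some a priori bounds. In Section~\ref{Sec4}, we construct the taboo process and give a criterion for convergence to it. Sections~\ref{Sec5} and~\ref{Sec6} treat the cases $I=\infty$ and $I<\infty$, respectively. The remaining proofs are collected in Section~\ref{Sec7}.

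\section{Main Results}
\label{Sec2}
Let $\Ball$ be the closed unit ball of $\R^d$. Throughout, $(D_t)_{t\ge0}$ is a family of closed convex sets such that $0$ is an interior point of $D_0\ne\R^d$ and, for some $\Lambda\ge0$,
\begin{equation}
\label{growth}
D_t\subseteq D_{t+u}\subseteq D_t+\Lambda\sqrt u\,\Ball,\quad t,u\ge0.
\end{equation}
In particular, constant families are admissible. We define the depth of a point and the interior of the space-time domain by
$$\dep_t(y):=\dist(y,D_t^c)-\dist(y,D_t),\qquad\OO:=\{(t,y):\dep_t(y)>0\}.$$
The integral in our test is
\begin{equation}
\label{IDef}
I:=\int_1^\infty\frac{\ell(\rho)}{\rho^4}\D\rho,\qquad\text{where}\quad\ell(\rho):=\inf\{t+\rho|y|:\ t\ge0,\ \dep_t(y)\ge\rho\}
\end{equation}
and $\inf\emptyset:=\infty$. Roughly, $\ell(\rho)$ is the time needed to reach a ball of radius $\rho$ at speed $1/\rho$.

Let $B$ be the coordinate process on $\CC([0,\infty),\R^d)$ with its filtration $(\FF_t)$. Under $\p_{t,y}$, it is a Brownian motion starting in $y$ at time $t$, and $\p_y:=\p_{0,y}$. We put
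$$\Gamma_{t,T}:=\int_t^{T\vee t}\1_{\{B_u\notin D_u\}}\D u,\qquad\Gamma_T:=\Gamma_{0,T},\qquad q_T(t,y,a):=\p_{t,y}(\Gamma_{t,T}\le a).$$
Note that $\Gamma_T=0$ holds if and only if $B_t\in D_t$ for all $t\le T$, provided that $T>0$. Finally, let
$$\Gamma:=\Gamma_\infty\qquad\text{and}\qquad g:=\sup\{t\ge0:B_t\notin D_t\},\quad\sup\emptyset:=0,$$
be the total occupation time and the last exit time. The limiting processes are built from the following function.

\begin{prop}
\label{propTaboo}
The limit $h(t,y):=\lim_{T\to\infty}q_T(t,y,0)/q_T(0,0,0)$ exists and is finite for all $t\ge0$ and $y\in\R^d$. It is positive on $\OO$, vanishes elsewhere and satisfies
\begin{equation}
\label{hInv}
h(t,y)=\E_{t,y}\big[h(L,B_L);\,\Gamma_{t,L}=0\big],\quad L\ge t.
\end{equation}
If $D_t=D$ for all $t$, then $h(t,y)=\e^{\lambda t}h(0,y)$, where $\lambda$ is the bottom of the Dirichlet spectrum of $-\frac12\Delta$ in $D$.
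\end{prop}

We now define the two candidates for the limit.
\begin{enumerate}
\item For $(t,y)\in\OO$, the law $\T_{t,y}$ of the taboo process has the density $\1_{\{\Gamma_{t,L}=0\}}h(L,B_L)/h(t,y)$ with respect to $\p_{t,y}$ on $\FF_L$, for every $L\ge t$.
\item For $y\in\R^d$ and $L\ge0$, let $\W_y^L$ be the measure obtained by running $B$ under $\p_y$ until time $L$, weighting the path by $h(L,B_L)$ and continuing it according to $\T_{L,B_L}$. Its mass is finite by Lemma~\ref{lemApriori} below.
\item By \eqref{hInv}, $\W^L_y$ is the restriction of $\W_y^{L'}$ to $\{g\le L\}$ for $L'\ge L$. Hence $\W_y:=\lim_{L\to\infty}\W_y^L$ is a $\sigma$-finite measure under which $g<\infty$. It is an analogue of the penalization measure of \cite{NRY09}. We set
$$H(y,a):=\W_y(\Gamma\le a)=\lim_{L\to\infty}\E_y\big[h(L,B_L);\,\Gamma_L\le a\big],\quad a\ge0.$$
\item If $0<H(y,s)<\infty$, let $\Q_y:=\W_y(\,\cdot\mid\Gamma\le s)$.
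\end{enumerate}
We say that probability measures \emph{converge locally} if they converge in total variation on every $\FF_t$. This implies weak convergence in $\CC([0,\infty),\R^d)$.

\begin{thm}
\label{thmMain}
Let $s>0$ and $T\to\infty$.
\begin{enumerate}[(a)]
\item Assume $I=\infty$. For every interior point $y$ of $D_0$, the measures $\p_y(\,\cdot\mid\Gamma_T\le s)$ converge locally to $\T_{0,y}$, while
$$\p_y(\Gamma_T\le s-\delta\mid\Gamma_T\le s)\to0,\quad\delta\in(0,s].$$
For $y\notin D_0$, they have no weak limit point in $\CC([0,\infty),\R^d)$.
\item Assume $I<\infty$. For every $y\in\R^d$, we have $0<H(y,s)<\infty$ and
$$\p_y(\Gamma_T\le s)\sim H(y,s)\,\p_0(\Gamma_T=0),$$
and the measures $\p_y(\,\cdot\mid\Gamma_T\le s)$ converge locally to $\Q_y$.
\end{enumerate}
\end{thm}

In case (a), the allowance is thus exhausted before time $T$, but at times which escape to infinity. Starting points on the boundary of $D_0$ are not covered in this case. The next result shows that the repulsion is never extreme in case (b).

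\begin{thm}
\label{thmLaw}
Assume $I<\infty$ and let $y\in\R^d$. For $a\in[0,s]$ and $L\ge0$, we have
$$\Q_y(\Gamma\le a)=\frac{H(y,a)}{H(y,s)}\qquad\text{and}\qquad\Q_y(g\le L)=\frac{\E_y[h(L,B_L);\,\Gamma_L\le s]}{H(y,s)}.$$
The function $H(y,\cdot)$ is continuous and strictly increasing with $H(y,0)=h(0,y)$. In particular, $\Q_y(\Gamma>0)>0$, and $\Gamma<s$ and $g<\infty$ hold $\Q_y$-almost surely.
\end{thm}

The test takes a simple form in the two cases mentioned in the introduction.

\begin{cor}
\label{corStatic}
Let $D_t=D$ for all $t$, and let $r(R)$ be the radius of the largest ball in $D$ with center in $R\Ball$. For every $s>0$ and every interior starting point, the limiting process is the taboo process if and only if
$$\int_0^\infty\frac{\D R}{r(R)^2}=\infty.$$
\end{cor}

Thus the repulsion is extreme for all bounded convex sets and for slabs, but not for half-spaces and convex cones. For a translate of $\{x\in\R^d:x_1\ge0,\ |(x_2,\dots,x_d)|\le x_1^\alpha\}$ with $d\ge2$ and $\alpha\in(0,1]$, it is extreme if and only if $\alpha\le\frac12$.

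\begin{cor}
\label{corMoving}
Let $D_t=f(t)\Ball$, where $f>0$ and $0\le f(t+u)-f(t)\le\Lambda\sqrt u$ for all $t,u\ge0$. For every $s>0$ and every interior starting point, the limiting process is the taboo process if and only if
$$\int_0^\infty\frac{\D t}{f(t)^3}=\infty.$$
\end{cor}

For $f(t)=(1+t)^\alpha$, the extreme repulsion conjectured in \cite{AKS23} therefore occurs if $\alpha\le\frac13$ and fails if $\frac13<\alpha<\frac12$.

For cones, the law of $\Gamma$ is explicit. Small values of occupation times of cones were studied before in \cite{MW95}.

\begin{cor}
\label{corCone}
Let $D_t=D$ be a convex cone with apex $y$, and let $\nu$ be the degree of homogeneity of its positive harmonic function vanishing on the boundary. Then $\p_y(\Gamma_1\le\eps)\sim c\,\eps^{\nu/2}$ for $\eps\to0$ with some $c\in(0,\infty)$, and
$$\Q_y(\Gamma\le a)=(a/s)^{\nu/2},\quad a\in[0,s].$$
\end{cor}

The half-line has $\nu=1$, which gives the law found in \cite{BB11}. For $d\ge2$ independent Brownian motions which start together and may be out of order for at most $s$ time units, the exponent is $\nu/2=d(d-1)/4$.

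\section{A Priori Bounds for $q$}
\label{Sec3}
The aim of this section is to compare the values of $q_T$ at different points, uniformly in $T$. The constants $c,C>0$ may change from line to line. In this section, they depend on $d$ only. Later, they may depend on $(D_t)$, on $s$ and on parameters which have been fixed, but never on $T$.

By convexity, $\dep_t(y)=\min_{|e|=1}\sup_{z\in D_t}e\cdot(z-y)$. Hence $\dep_t$ is concave and $1$-Lipschitz, and
$$\dep_t\le\dep_{t+u}\le\dep_t+\Lambda\sqrt u.$$
Moreover, for each $(t,y)$, there is a unit vector $e$ with
\begin{equation}
\label{normal}
\dep_u(z)\le\dep_t(y)-e\cdot(z-y),\quad u\le t,\ z\in\R^d.
\end{equation}
We write
$$Z_t:=\dep_t(B_t)\qquad\text{and}\qquad r_0:=\dep_0(0)>0.$$
The process $Z$ is continuous. By the law of the iterated logarithm,
\begin{equation}
\label{regular}
\p_{t,y}(\Gamma_{t,t+u}>0\text{ for all }u>0)=1,\quad(t,y)\notin\OO.
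\end{equation}
Since the sets grow, shifting a path forward in time does not increase its occupation time. This gives
\begin{equation}
\label{mono}
q_T(t,y,a)\le q_{T-u}(t,y,a)\le q_T(t+u,y,a),\quad u\ge0.
\end{equation}
The monotonicity makes the parabolic Harnack inequality two-sided:

\begin{lem}
\label{lemHarnack}
If $\dep_t(y)\ge\rho>0$, then
$$c\,q_T(t,y,a)\le q_T(t+u,z,a)\le C\,q_T(t,y,a),\quad 0\le u\le\rho^2,\ |z-y|\le\rho/2.$$
\end{lem}
\begin{proof}
By the strong Markov property, $q_T(\cdot,\cdot,a)$ has the mean value property for space-time Brownian motion in $\OO$. It therefore solves $\partial_tq+\frac12\Delta q=0$ there. The parabolic Harnack inequality \cite{Mos64} gives $q_T(t+\rho^2,z,a)\le Cq_T(t,z',a)$ for all $z,z'\in y+\frac\rho2\Ball$. Both claims follow from this and \eqref{mono}.
\end{proof}

Next we show that a path with small occupation time is unlikely to stay near the boundary for long.

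\begin{lem}
\label{lemShell}
There is $\vartheta=\vartheta(d)\in(0,1)$ such that, for all $t,y$ and all $a\ge0$, $\eta>0$, $n\in\N$,
$$\p_{t,y}\big(\Gamma_{t,t+n\eta^2}\le a,\ Z\le\eta\text{ on }[t,t+n\eta^2]\big)\le\e^{a/\eta^2}\vartheta^n.$$
\end{lem}
\begin{proof}
By Markov's inequality and the Markov property, it suffices to show
$$\E_{t,y}\big[\exp(-\Gamma_{t,t+\eta^2}/\eta^2);\,Z_{t+\eta^2}\le\eta\big]\le\vartheta.$$
If $\dep_{t+\eta^2}(y)\ge2\eta$, then $Z_{t+\eta^2}>\eta$ with probability at least $c$. Otherwise, \eqref{normal} provides a half-space within distance $2\eta$ of $y$ which is disjoint from all $D_u$ with $u\le t+\eta^2$. With probability at least $c$, the path spends half of the time interval in it.
\end{proof}

The two lemmas yield a bound in the spirit of Carleson's estimate which is valid at all points, including those outside the sets.

\begin{lem}
\label{lemApriori}
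If $\dep_{t_0}(y_0)\ge\rho>0$, then, for all $t,a\ge0$ and $y\in\R^d$,
$$q_T(t_0+t,y,a)\le C\exp\left(C\,\frac{a+t}{\rho^2}+C\,\frac{|y-y_0|}{\rho}\right)q_T(t_0,y_0,a).$$
\end{lem}
\begin{proof}
By translation and scaling, we may assume $t_0=0$, $y_0=0$ and $\rho=1$. Let $\eta\in(0,1)$ with $\eta^{-2}\in\N$.

\textit{Step 1:} Iterating Lemma~\ref{lemHarnack} in time gives $q_T(t,0,a)\le C\e^{Ct}q_T(0,0,a)$. If $\dep_t(y)\ge\eta$, concavity yields $\dep_t((1-x)y)\ge\eta\vee x$ for $x\in[0,1]$. Hence $y$ can be reached from $0$ by at most $1+C|y|\int_0^1(\eta\vee x)^{-1}\D x$ applications of Lemma~\ref{lemHarnack} at time $t$. With $\kappa:=C(1+\log(1/\eta))$, we obtain
\begin{equation}
\label{inner}
q_T(t,y,a)\le C\e^{Ct+\kappa|y|}q_T(0,0,a).
\end{equation}
This also holds for all $y$ if $t\ge T$, since $q_T(t,\cdot,a)=1$ in that case.

\textit{Step 2:} Let $t<T$, let $y$ be arbitrary and put $\sigma:=T\wedge\inf\{u\ge t:Z_u\ge\eta\}$. Then
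$$q_T(t,y,a)\le\E_{t,y}\big[q_T(\sigma,B_\sigma,a);\,\Gamma_{t,\sigma}\le a\big],$$
and \eqref{inner} applies at $(\sigma,B_\sigma)$. We split according to $n=\lfloor\sigma-t\rfloor$. The Cauchy--Schwarz inequality, the bound $\E_0\exp(2\kappa\max_{u\le n+1}|B_u|)\le\e^{C(1+\kappa^2)(n+1)}$ and Lemma~\ref{lemShell} give
$$q_T(t,y,a)\le C\e^{Ct+\kappa|y|}q_T(0,0,a)\sum_{n\ge0}\e^{C(1+\kappa^2)(n+1)}\big(\e^{a/\eta^2}\vartheta^{n/\eta^2}\big)^{1/2}.$$
As $\kappa$ is only logarithmic in $1/\eta$, the series converges for some $\eta=\eta(d)$.
\end{proof}

For $m\ge0$, the enlarged sets $D_t+m\Ball$ have the depth function $\dep_t+m$ and satisfy \eqref{growth}. All results of this section thus apply to them with the same constants.

\section{Convergence to the Taboo Process}
\label{Sec4}
The following criterion contains the existence of the taboo process as the special case $s=0$.

\begin{prop}
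\label{propIdent}
Assume that $s=0$, or that $s>0$ and
\begin{equation}
\label{exhaust}
\lim_{T\to\infty}\frac{q_T(0,0,s-\delta)}{q_T(0,0,s)}=0,\quad\delta\in(0,s].
\end{equation}
Then $q_T(t,y,s)/q_T(0,0,s)$ converges on $\OO$ to a positive function $h$ which does not depend on $s$ and satisfies \eqref{hInv} on $\OO$.
\end{prop}

The proof has two ingredients. The first says that the killed process forgets its endpoint unless the latter moves at a linear speed. The second will exclude linear speed.

For $t<L$, let $p(t,y;L,z)$ be the Gaussian transition density multiplied by the probability that the Brownian bridge from $(t,y)$ to $(L,z)$ lies in $D_u$ at all times $u\in[t,L]$. It is positive if $(t,y),(L,z)\in\OO$.

\begin{lem}
\label{lemCross}
Let $t<L$ and write $p(y,z):=p(t,y;L,z)$. For interior points $y,y'$ of $D_t$ and $z,z'$ of $D_L$, we have
$$p(y,z)\,p(y',z')\le\exp\left(\frac{|y-y'|\,|z-z'|}{L-t}\right)p(y,z')\,p(y',z).$$
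\end{lem}
\begin{proof}
\textit{Step 1:} We need a coordinatewise version of the four-function inequality of \cite{CM17}. Let $\psi\in[0,1]^N$. For $a,b\in\R^N$, put $a_i^*:=a_i+\psi_i(b_i-a_i)$ and $b_i^*:=b_i-\psi_i(b_i-a_i)$. If integrable log-concave functions satisfy $f_1(a)f_2(b)\le f_3(a^*)f_4(b^*)$ for all $a,b$, then
\begin{equation}
\label{four}
\int f_1\int f_2\le\int f_3\int f_4.
\end{equation}
For $N=1$, we use the classical transport argument. We may assume that the left-hand side is positive. The quantile functions $a,b$ of the normalized $f_1,f_2$ satisfy $f_1(a)\dot a=\int f_1$ and $f_2(b)\dot b=\int f_2$ on $(0,1)$. The arithmetic-geometric mean inequality gives $\dot a^*\dot b^*\ge\dot a\dot b$. By substitution and the Cauchy--Schwarz inequality,
$$\int f_3\int f_4\ge\left(\int_0^1\sqrt{f_3(a^*)f_4(b^*)\dot a^*\dot b^*}\right)^2\ge\int f_1\int f_2.$$
For $N>1$, we integrate out one coordinate at a time, noting that marginals remain log-concave \cite{Pre73}.

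\textit{Step 2:} Put $t_i:=t+(L-t)i/n$. Consider sequences $(a_i)_{i=0}^n$ from $y$ to $z$ and $(b_i)_{i=0}^n$ from $y'$ to $z'$ with $a_i,b_i\in D_{t_i}$. We give all $d$ coordinates of the $i$th term the weight $i/n$. Then $a^*$ leads from $y$ to $z'$ and $b^*$ leads from $y'$ to $z$, and $a_i^*,b_i^*\in D_{t_i}$ by convexity.

With $w_i:=b_i-a_i$ and $\phi_i:=1-2i/n$, we have $a^*+b^*=a+b$ and $b_i^*-a_i^*=\phi_iw_i$. Furthermore,
$$|\phi_{i+1}w_{i+1}-\phi_iw_i|^2=\phi_i\phi_{i+1}|w_{i+1}-w_i|^2-\tfrac2n\big(\phi_{i+1}|w_{i+1}|^2-\phi_i|w_i|^2\big).$$
We sum over $i$ and use $\phi_i\phi_{i+1}\le1$ and the parallelogram identity. For $\mathcal E(a):=\sum_i|a_{i+1}-a_i|^2$, this gives
$$\mathcal E(a^*)+\mathcal E(b^*)\le\mathcal E(a)+\mathcal E(b)+\tfrac1n\big(|y-y'|^2+|z-z'|^2\big).$$
Now apply \eqref{four} to the functions $\exp(-\frac n{2(L-t)}\mathcal E(a))\prod_i\1_{\{a_i\in D_{t_i}\}}$ of $(a_1,\dots,a_{n-1})$ with the four pairs of endpoints. Letting $n\to\infty$ along the powers of $2$, we obtain
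$$\log\frac{p(y,z)p(y',z')}{p(y,z')p(y',z)}\le\frac{|y-y'|^2+|z-z'|^2}{2(L-t)}.$$

\textit{Step 3:} Divide the segments $[y,y']$ and $[z,z']$ into $j$ and $k$ equal pieces, respectively. The left-hand side above is the sum of the corresponding expressions for the $jk$ pairs of pieces. It is therefore at most
$$\frac1{2(L-t)}\left(\frac kj|y-y'|^2+\frac jk|z-z'|^2\right).$$
Taking the infimum over $j$ and $k$ proves the claim.
\end{proof}

Let $D_\infty$ be the closure of $\bigcup_tD_t$. For $\beta\in(0,\infty]$, let $\lambda_\beta$ be the bottom of the spectrum of $-\frac12\Delta+\beta\1_{D_\infty^c}$, where $\beta=\infty$ stands for Dirichlet conditions, and put $\lambda:=\lambda_\infty$. The corresponding heat kernels satisfy
\begin{equation}
\label{Davies}
p^\beta_u(y,z)\le C\exp\left(-\lambda_\beta u-\frac{|y-z|^2}{2u}\right),\quad u\ge1.
\end{equation}
This follows by Davies' method \cite{Dav89}. After conjugation with $\e^{\xi\cdot y}$, the semigroup at time $u-1$ has $L^2$-norm at most $\e^{(|\xi|^2/2-\lambda_\beta)(u-1)}$. One bounds the kernel by the free one during the first and last half unit of time and optimizes over $\xi$.

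\begin{lem}
\label{lemGrowth}
Let $s\ge0$ and $\eps>0$. There is $C_\eps<\infty$ such that
$$\limsup_{T\to\infty}\frac{q_T(t,y,s)}{q_T(0,0,s)}\le C_\eps\e^{(\lambda+\eps)t+\eps|y|},\quad t\ge0,\ y\in D_t.$$
\end{lem}
\begin{proof}
We may assume $\eps<1$, and we drop the argument $s$ of $q_T$.

\textit{Step 1:} We claim that
\begin{equation}
\label{timeLower}
q_T(t,y)\le C_\eps\e^{-(\lambda-\eps)u}q_T(t+u,y),\quad u\ge0,\ t+u\le T.
\end{equation}
First we check $\lambda_\beta\to\lambda$ for $\beta\to\infty$. Clearly, $\lambda_\beta\le\lambda$. For $\beta\ge1$, choose $\varphi$ with $\|\varphi\|_2=1$ and
$$\tfrac12\|\nabla\varphi\|_2^2+\beta\int_{D_\infty^c}\varphi^2\le\lambda_\beta+\tfrac1\beta.$$
Put $\chi:=(1-\beta^{1/4}\dist(\cdot,D_\infty))_+$. Then $\|\chi\varphi\|_2\to1$ and $\|\varphi\nabla\chi\|_2\to0$. Moreover, $\chi\varphi$ vanishes outside $(1+\beta^{-1/4}/r_0)D_\infty$, a set whose spectrum starts at $\lambda(1+\beta^{-1/4}/r_0)^{-2}$. Using $\chi\varphi$ as a test function, we get $\liminf\lambda_\beta\ge\lambda$.

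Now choose $\beta$ with $\lambda_\beta\ge\lambda-\eps/2$. The Feynman--Kac formula and \eqref{Davies} give
$$\sup_zq_T(T-u,z)\le\e^{\beta s}\sup_z\int p_u^\beta(z,z')\D z'\le C_\eps\e^{-(\lambda-\eps)u}.$$
The Markov property at time $T-u$ shows $q_T(t,y)\le q_{T-u}(t,y)\sup_zq_T(T-u,z)$. Together with \eqref{mono}, this proves \eqref{timeLower}.

\textit{Step 2:} Choose a bounded smooth domain $U\supseteq\frac{r_0}2\Ball$ whose closure lies in the interior of $D_\infty$ and whose principal eigenvalue is at most $\lambda+\eps$. Since $U\subseteq D_t$ for all large $t$, we have
$$\p_0(\Gamma_u=0,\ |B_u|\le r_0/2)\ge c_\eps\e^{-(\lambda+\eps)u},\quad u\ge0.$$
Let $w$ belong to the recession cone $\mathcal R:=\{w:D_0+xw\subseteq D_0\text{ for all }x\ge0\}$. It is then a recession direction of every $D_t$. In particular, $\dep_t(w)\ge r_0$, and adding the linear function from $0$ to $w$ to a path preserves the event $\{\Gamma_u=0\}$. The Cameron--Martin formula and Lemma~\ref{lemHarnack} yield
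$$q_T(0,0)\ge c_\eps\exp\left(-(\lambda+\eps)u-\frac{|w|^2}{2u}-\frac{r_0|w|}u\right)q_T(u,w).$$
We take $u=t+1+|w|/\sqrt\eps$ and apply \eqref{timeLower} between the times $t$ and $u$. For $T\ge u$, this gives
$$q_T(t,w)\le C_\eps\e^{(\lambda+\eps)t+3\sqrt\eps|w|}q_T(0,0).$$

\textit{Step 3:} Every limit point of $y/|y|$ for $y\in D_0$, $|y|\to\infty$, lies in $\mathcal R$. Together with \eqref{growth}, this shows that the point $w\in\mathcal R$ closest to a given $y\in D_t$ satisfies
$$|w|\le|y|\qquad\text{and}\qquad|y-w|\le\eps|y|+C_\eps+2\Lambda\sqrt t.$$
Lemma~\ref{lemApriori} gives $q_T(t,y)\le C\e^{C|y-w|}q_T(t,w)$ with $C$ independent of $\eps$. As $\eps$ is arbitrary, the claim follows from Step~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propIdent}.]
By Lemma~\ref{lemApriori}, the functions $v_T:=q_T(\cdot,\cdot,s)/q_T(0,0,s)$ satisfy $v_T(t,y)\le C\e^{C(t+|y|)}$. They solve the backward heat equation in $\OO$, so every sequence $T_n\to\infty$ has a subsequence along which they converge locally uniformly in $\OO$. Let $v$ be such a limit. It satisfies $v(0,0)=1$ and is positive by Lemma~\ref{lemHarnack}.

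Fix $(t,y)\in\OO$ and $L>t$. For $s>0$, the Markov property at time $L\le T$ and Lemma~\ref{lemApriori} give
$$\frac{\p_{t,y}(\Gamma_{t,L}>0,\ \Gamma_{t,T}\le s)}{q_T(0,0,s)}\le C\,\E_{t,y}\big[\e^{C|B_L|};\,0<\Gamma_{t,L}<\delta\big]+C\,\frac{q_T(0,0,s-\delta)}{q_T(0,0,s)}$$
with $C$ independent of $\delta$. By \eqref{exhaust}, the right-hand side vanishes if we let $T\to\infty$ and then $\delta\to0$. For $s=0$, the left-hand side is zero. In both cases, dominated convergence yields
\begin{equation}
\label{vInv}
v(t,y)=\int p(t,y;L,z)\,v(L,z)\D z.
\end{equation}
We have $p(t,y;L,\cdot)\le p^\infty_{L-t}(y,\cdot)$ almost everywhere. Hence \eqref{Davies} and Lemma~\ref{lemGrowth} imply, for each $\alpha>0$ and sufficiently small $\eps=\eps(\alpha)$,
$$\int_{|z|>\alpha L}p(t,y;L,z)\,v(L,z)\D z\le C_\eps\int_{|z|>\alpha L}\exp\left(\eps L+\eps|z|-\frac{|z-y|^2}{2L}\right)\D z\to0,\quad L\to\infty.$$

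Let $v'$ be a second limit, possibly for another admissible value of $s$, and let $y,y'$ be interior points of $D_t$. Using Lemma~\ref{lemCross} and \eqref{vInv} in the second step, we obtain
\begin{align*}
v(t,y)v'(t,y')&=\lim_{L\to\infty}\iint_{|z|,|z'|\le\alpha L}p(t,y;L,z)\,p(t,y';L,z')\,v(L,z)\,v'(L,z')\D z\D z'\\
&\le\e^{2\alpha|y-y'|}\,v(t,y')v'(t,y).
\end{align*}
Letting $\alpha\to0$ and exchanging $y$ and $y'$, we see that $v(t,\cdot)$ is a constant multiple of $v'(t,\cdot)$ for every $t$. The constant equals $1$ by \eqref{vInv} at the point $(0,0)$. Thus all subsequential limits coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propTaboo}.]
On $\OO$, we apply Proposition~\ref{propIdent} with $s=0$. Outside $\OO$, we have $q_T(t,y,0)=0$ for $T>t$ by \eqref{regular}. For a constant family, $q_T(t,y,0)=q_{T-t}(0,y,0)$ implies $h(t+u,y)=h(u,0)h(t,y)$. Hence $h(t,y)=\e^{\mu t}h(0,y)$ for some $\mu$, and \eqref{timeLower} and Lemma~\ref{lemGrowth} show $\mu=\lambda$.
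\end{proof}

\section{Exhaustion of the Allowance in the Divergent Case}
\label{Sec5}
In view of Proposition~\ref{propIdent}, part~(a) of Theorem~\ref{thmMain} essentially reduces to the following statement.

\begin{prop}
\label{propExhaust}
If $I=\infty$, then \eqref{exhaust} holds for every $s>0$.
\end{prop}

The idea is that a path which leaves $\delta$ units of the allowance unused can be given an additional excursion at each approach to the boundary. If such paths carry a non-negligible share of the probability, they can thus approach the boundary only a few times. This forces $I<\infty$.

\begin{proof}
Assume that $q_{T_n}(0,0,s-\delta)/q_{T_n}(0,0,s)$ is bounded away from $0$ for some $\delta\in(0,s]$ and $T_n\to\infty$. Put $P_n:=\p_0(\,\cdot\mid\Gamma_{T_n}\le s-\delta)$. By Lemma~\ref{lemApriori}, the density of $P_n$ with respect to $\p_0$ on $\FF_L$ is at most
\begin{equation}
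\label{density}
C\e^{C(L+|B_L|)}\1_{\{\Gamma_L\le s\}},\quad L\le T_n.
\end{equation}
We use weak compactness in $L^2$ and a diagonal argument to pass to a subsequence. Then there is a probability measure $P$ with $P_n(A)\to P(A)$ for all $A\in\FF_L$ and all $L$, and \eqref{density} also bounds the densities of $P$. We will find $\eta>0$ such that, $P$-almost surely, $Z$ is neither eventually below $\eta$ nor eventually above $\eta$, although it visits $\eta$ only during a bounded time interval. This contradicts the continuity of $Z$.

\textit{Step 1: $Z$ is not eventually below $\eta$.} Let $\eta^{-2},k\in\N$. The Cauchy--Schwarz inequality, \eqref{density} and Lemma~\ref{lemShell} give
$$P(Z\le\eta\text{ on }[t,t+k])\le C\e^{C(t+k)}\big(\e^{s/\eta^2}\vartheta^{k/\eta^2}\big)^{1/2}$$
with $C$ independent of $\eta$. We fix $\eta$ so small that this tends to $0$ for $k\to\infty$.

\textit{Step 2: The set $\{t:Z_t=\eta\}$ is bounded.} Let $\dep_t(y)=\eta$ and $t\le T-\delta$. By \eqref{normal}, some half-space within distance $\eta+\Lambda\sqrt\delta$ of $y$ is disjoint from all $D_u$ with $u\le t+\delta$. Hence
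$$\p_{t,y}\big(\Gamma_{t,t+\delta}\ge\delta/2,\ |B_{t+\delta}-y|\le\eta/2\big)\ge c.$$
Since $\Gamma_{t,t+\delta}\le\delta$ always holds, the Markov property, \eqref{mono} and Lemma~\ref{lemHarnack} imply
\begin{equation}
\label{insert}
\p_{t,y}\big(\Gamma_{t,t+\delta}\ge\delta/2,\ \Gamma_{t,T}\le a\big)\ge c\,q_T(t,y,a-\delta),\quad a\in\R.
\end{equation}
Define $\tau_1:=\inf\{t\ge0:Z_t=\eta\}$ and $\tau_{i+1}:=\inf\{t\ge\tau_i+\delta:Z_t=\eta\}$. Applying \eqref{insert} at time $\tau_i$ with $a=s-\Gamma_{\tau_i}$, we get
\begin{align*}
c\sum_i\p_0(\tau_i\le T-\delta,\ \Gamma_T\le s-\delta)&\le\sum_i\p_0\big(\tau_i\le T-\delta,\ \Gamma_{\tau_i,\tau_i+\delta}\ge\delta/2,\ \Gamma_T\le s\big)\\
&\le\frac{2s}\delta\,\p_0(\Gamma_T\le s).
\end{align*}
The last step holds because the intervals $[\tau_i,\tau_i+\delta)$ are disjoint. By our assumption, it follows that $\sum_iP_n(\tau_i\le T_n-\delta)\le C$. Thus $\sum_iP(\tau_i<\infty)\le C$.

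\textit{Step 3: The probability of an approach.} Put $K:=\Lambda+3$ and let $\rho:=\dep_t(y)\ge\eta$. Let $A$ be the event that
$$\max_{[t,t+\rho^2]}|B-y|<K\rho,\qquad|B_{t+\rho^2}-y|\le\rho/2,\qquad0<\min_{[t,t+\rho^2]}Z\le\eta/2.$$
We claim that $\p_{t,y}(A)\ge c/\rho$.

The event $F:=\{\max_{[t,t+\rho^2]}|B-y|\le\rho/4\}$ has probability $c$. Let $e$ be the vector from \eqref{normal} for the point $(t+\rho^2,y)$, whose depth is at most $(1+\Lambda)\rho$. Let $\varphi$ be the tent function on $[t,t+\rho^2]$ which vanishes at both ends and equals $1$ at the midpoint. For a path in $F$, consider the minimal depth of $B+x\varphi e$ over this interval. It is a $1$-Lipschitz function of $x$, is at least $3\rho/4$ for $x=0$, and is negative for $x=(K-1)\rho$. Therefore, $B+x\varphi e\in A$ holds for a set of $x\in[0,(K-1)\rho]$ of Lebesgue measure at least $\eta/2$.

For all $x\in[0,(K-1)\rho]$, the Cameron--Martin formula gives
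\begin{align*}
\p_{t,y}(A)&\ge\E_{t,y}\left[\exp\left(-x\int\dot\varphi\,e\cdot\mathrm{d}B-\frac{x^2}2\int\dot\varphi^2\right);\,F,\ B+x\varphi e\in A\right]\\
&\ge c\,\p_{t,y}(F,\ B+x\varphi e\in A),
\end{align*}
because $\dot\varphi=\pm2/\rho^2$ and hence the exponent is bounded on $F$. Integrating over $x$ proves the claim.

No time is spent outside the sets on $A$. Thus Lemma~\ref{lemHarnack} yields
\begin{equation}
\label{approach}
\frac{\E_{t,y}[q_T(t+\rho^2,B_{t+\rho^2},a);\,A]}{q_T(t,y,a)}\ge\frac{c_1}\rho,\quad a\ge0,
\end{equation}
where $c_1>0$ does not depend on $t,y,a,T$.

\textit{Step 4: $Z$ is not eventually above $\eta$.} Fix $t_0\ge0$. We define $\sigma_0:=t_0$ and
$$\rho_j:=Z_{\sigma_j}\vee\eta,\qquad\sigma_{j+1}:=(\sigma_j+\rho_j^2)\wedge\inf\{u\ge\sigma_j:|B_u-B_{\sigma_j}|=K\rho_j\}.$$
Let $G_j:=\{Z>\eta\text{ on }[t_0,\sigma_j]\}$. By the strong Markov property and \eqref{approach},
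$$P_n(G_{j+1}\mid\FF_{\sigma_j})\le\1_{G_j}(1-c_1/\rho_j).$$
Hence $\1_{G_j}\exp(c_1\sum_{i<j}1/\rho_i)$ is a $P_n$-supermartingale, and
$$P_n\Big(\text{for some }j:\ G_j,\ \sigma_j\le L,\ \sum_{i<j}1/\rho_i\ge N\Big)\le\e^{-c_1N}.$$
The event belongs to $\FF_L$, so the same bound holds for $P$. Letting $L\to\infty$ and $N\to\infty$, we get $\sum_j1/\rho_j<\infty$ $P$-almost surely on $G:=\{Z>\eta\text{ on }[t_0,\infty)\}$.

Consider any path in $G$ with $\sum_j1/\rho_j<\infty$. Given $\rho\ge1$, let $j$ be the first index with $\rho_j\ge\rho$. Then
$$\ell(\rho)\le\sigma_j+\rho|B_{\sigma_j}|\le t_0+\rho|B_{t_0}|+(K+1)\rho\sum_i\rho_i\1_{\{\rho_i<\rho\}}.$$
Dividing by $\rho^4$ and integrating, we obtain
$$I\le t_0+|B_{t_0}|+\frac{K+1}2\sum_i\frac1{\rho_i}<\infty.$$
As $I=\infty$, there is no such path. Thus $P(G)=0$ for every $t_0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(a).]
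Let $y$ be an interior point of $D_0$. On $\{\Gamma_t=0\}$ and for $T\ge t$, the density of $\p_y(\,\cdot\mid\Gamma_T\le s)$ on $\FF_t$ is $q_T(t,B_t,s)/q_T(0,y,s)$. By Propositions~\ref{propExhaust} and~\ref{propIdent}, it converges almost surely to $h(t,B_t)/h(0,y)$. By \eqref{hInv}, this limit has integral $1$ over $\{\Gamma_t=0\}$, so Scheff\'e's lemma gives local convergence to $\T_{0,y}$. Lemma~\ref{lemApriori} shows that $q_T(0,y,a)$ and $q_T(0,0,a)$ are comparable for $a\in[0,s]$, so the second claim follows from \eqref{exhaust}.

Now let $y\notin D_0$ and $\delta\in(0,s)$. Requiring $|B_{\delta/2}|\le r_0/2$ and using \eqref{mono} and Lemma~\ref{lemHarnack}, we get $q_T(0,y,s)\ge c\,q_T(0,0,s-\delta/2)$. On the other hand, Lemma~\ref{lemApriori} gives
$$\p_y(\Gamma_1\ge\delta,\ \Gamma_T\le s)\le C\,q_T(0,0,s-\delta).$$
By Proposition~\ref{propExhaust} for the allowance $s-\delta/2$, the variable $\Gamma_1$ tends to $0$ in conditional probability. But $\Gamma_1$ is lower semicontinuous and is positive on every continuous path starting in $y$. Hence there is no weak limit point.
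\end{proof}

\section{Tightness of the Last Exit Time in the Convergent Case}
\label{Sec6}
In this section, we assume $I<\infty$. The key result is that late exits are negligible.

\begin{prop}
\label{propTail}
For all $y\in\R^d$ and $s>0$, we have
$$\lim_{L\to\infty}\limsup_{T\to\infty}\frac{\p_y(\Gamma_T\le s,\ \Gamma_{L,T}>0)}{q_T(0,0,0)}=0.$$
\end{prop}

The event $\{\Gamma_T\le s\}$ is not convex, so we compare it with the convex events of staying in the enlarged sets. For $m\ge0$, let $q_T^m(t,y)$ be the function $q_T(t,y,0)$ of the family $(D_t+m\Ball)$. For $t<T$, this is $\p_{t,y}(Z\ge-m\text{ on }[t,T])$.

We use the log-concavity of Wiener measure \cite{Bor74}. For closed convex sets of paths $E_k$ and finitely many weights $\eps_k\ge0$ with sum $1$, it states that every Borel set containing $\sum_k\eps_kE_k$ has probability at least $\prod_k\p_y(E_k)^{\eps_k}$. The point of the next proof is that mixing in a fraction of order $1/\rho$ of a path at depth $\rho$ moves any given path a fixed distance away from the boundary.

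\begin{lem}
\label{lemFlux}
Let $m,b\ge0$ and $\dep_0(y)>-m$. Then
\begin{equation}
\label{flux}
\lim_{L\to\infty}\inf_{T\ge L}\p_y\big(Z\ge b\text{ on }[L,T]\ \big|\ Z\ge-m\text{ on }[0,T]\big)=1.
\end{equation}
Moreover, $q_T^m(0,0)\le\e^{Cm}q_T(0,0,0)$ holds for all $m\ge1$ and $T>0$, with $C$ independent of $m$.
\end{lem}
\begin{proof}
\textit{Step 1: A reference curve.} For $k\ge0$, put $\ell_k:=\ell(2^k)+4^k$ and choose $(t_k,y_k)$ with
$$\dep_{t_k}(y_k)\ge2^k\qquad\text{and}\qquad t_k+2^k|y_k|<\ell_k.$$
Since $\ell$ is non-decreasing, $I<\infty$ implies $\sum_k8^{-k}\ell_k<\infty$. We define $L_k:=\ell_0+\dots+\ell_{k+1}$ and $S_k:=\sum_{i\le k}4^{-i}\ell_{i+2}$. Then
\begin{equation}
\label{summable}
\sum_k2^{-k}S_k=2\sum_i8^{-i}\ell_{i+2}<\infty.
\end{equation}
Let $\gamma$ be the curve which rests at $y$ until time $t_0$ and then passes piecewise linearly through the points $(L_k,y_k)$. On $[L_k,L_{k+1}]$, an interval of length $\ell_{k+2}$, its speed is at most $2^{1-k}$, and its depth is at least $2^k$ by concavity. On $[0,L_0]$, its depth is at least $\rho-m$, where $\rho:=1\wedge(\dep_0(y)+m)$.

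\textit{Step 2: The cost of following it.} We define
$$E:=\{Z\ge-m\text{ on }[0,T]\},\qquad E_k:=E\cap\{Z\ge2^{k-1}\text{ on }[L_k,L_{k+1}]\}$$
and claim that
\begin{equation}
\label{cost}
\p_y(E_k)\ge\e^{-CS_k}\,\p_y(E),\quad k\ge0.
\end{equation}
Consider the event that $|B-\gamma|\le\rho/4$ on $[0,L_0]$ and $|B-\gamma|\le2^{i-1}$ on $[L_i,L_{i+1}]$ for all $i\le k$. It is symmetric in $B-\gamma$. By the Cameron--Martin formula, its probability is at least $\exp(-\frac12\int_0^{L_{k+1}}|\dot\gamma|^2)\ge\e^{-CS_k}$ times that of the corresponding centered tube. The radius of the tube at least doubles at each time $L_i$. Hence the centered tube has probability at least $c\prod_{i\le k}c\exp(-C4^{-i}\ell_{i+2})\ge\e^{-CS_k}$.

On the event, we have $|B_{L_{k+1}}-y_{k+1}|\le2^{k-1}$, and $y_{k+1}$ has depth at least $2^{k+1}$ at time $L_{k+1}$. Lemma~\ref{lemHarnack}, Lemma~\ref{lemApriori} and \eqref{mono} give
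$$q_T^m(L_{k+1},B_{L_{k+1}})\ge c\,q_T^m(L_{k+1},y_{k+1})\ge c\,\e^{-C2^{-k-1}|y-y_{k+1}|}q_T^m(L_{k+1},y)\ge\e^{-CS_k}q_T^m(0,y).$$
The Markov property at time $L_{k+1}$ proves \eqref{cost}.

\textit{Step 3: Mixing.} Put $\eps_k:=(b+m)2^{1-k}$, and let $j$ be so large that $\sum_{k\ge j}\eps_k\le1$. Given $T\ge L_j$, we form the convex combination of the sets $E_k$ with $k\ge j$ and $L_k\le T$, with weights $\eps_k$, and of the set $E$, with the remaining weight. By concavity of the depth, each path in the combination belongs to $E$ and satisfies $Z\ge\eps_k2^{k-1}-m=b$ on $[L_k,L_{k+1}]\cap[0,T]$. Log-concavity and \eqref{cost} yield
$$\p_y(Z\ge b\text{ on }[L_j,T]\mid E)\ge\exp\Big(-C\sum_{k\ge j}\eps_kS_k\Big).$$
By \eqref{summable}, the right-hand side tends to $1$ for $j\to\infty$. This proves \eqref{flux}.

\textit{Step 4:} By \eqref{flux} with $m=1$ and $b=0$ and by Lemma~\ref{lemApriori}, there is $L$ such that
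$$q_T^1(0,0)\le2\,\E_0[q_T(L,B_L,0)]\le C\,q_T^0(0,0),\quad T\ge L.$$
For $T<L$, the resulting bound is trivial. Log-concavity gives $q_T^1\ge(q_T^0)^{1-1/m}(q_T^m)^{1/m}$ at $(0,0)$ for $m\ge1$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propTail}.]
Let $T':=T-s>0$ and $M:=\max_{[0,T']}(-Z)$. By \eqref{mono} and Lemma~\ref{lemApriori}, we have $q_{T'}(0,0,0)\le q_T(s,0,0)\le Cq_T(0,0,0)$. Thus Lemmas~\ref{lemApriori} and~\ref{lemFlux} give
\begin{equation}
\label{enlarged}
q^m_{T'}(0,y)\le C\e^{Cm}q_T(0,0,0),\quad m\ge1.
\end{equation}
Throughout this proof, $m\ge1$ is an integer larger than $-\dep_0(y)$ and $2\Lambda\sqrt s$, and the constants do not depend on $m$.

\textit{Step 1: Large excursions.} Let $\sigma:=\inf\{t\ge0:Z_t=-m\}$. On $\{m\le M<m+1,\ \Gamma_T\le s\}$, we have $\sigma\le T'$, and $Z_u\ge0$ holds for some $u\in[\sigma,\sigma+s]$. Hence the event
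$$J:=\Big\{\max_{[\sigma,\sigma+s]}|B-B_\sigma|\ge m/2\Big\}$$
occurs. The point $B_\sigma$ has depth $1$ in the set $D_\sigma+(m+1)\Ball$. On $\{\sigma\le T'\}$, Lemma~\ref{lemApriori} therefore gives
\begin{align*}
\E_y\big[\1_J\,q_{T'}^{m+1}(\sigma+s,B_{\sigma+s})\,\big|\,\FF_\sigma\big]&\le C\,\E_y\big[\1_J\,\e^{C|B_{\sigma+s}-B_\sigma|}\,\big|\,\FF_\sigma\big]\,q_{T'}^{m+1}(\sigma,B_\sigma)\\
&\le C\e^{-cm^2}q_{T'}^{m+1}(\sigma,B_\sigma).
\end{align*}
We integrate over $\{\sigma\le T',\ Z\ge-m-1\text{ on }[0,\sigma]\}$ and use the strong Markov property to obtain
$$\p_y(m\le M<m+1,\ \Gamma_T\le s)\le C\e^{-cm^2}q_{T'}^{m+1}(0,y).$$
Summing and applying \eqref{enlarged}, we get
\begin{equation}
\label{spike}
\p_y(M\ge m,\ \Gamma_T\le s)\le C\e^{-cm^2}q_T(0,0,0).
\end{equation}

\textit{Step 2: Late excursions.} Let $b>0$ and $L\le T'$. If $Z\ge b$ on $[L,T']$ and $B$ moves by less than $b$ during $[T',T]$, then $\Gamma_{L,T}=0$. By \eqref{enlarged} and \eqref{spike}, the ratio in the proposition is therefore at most
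$$C\e^{-cm^2}+C\e^{Cm}\Big(\p_y\big(\min_{[L,T']}Z<b\ \big|\ M\le m\big)+\p_0\big(\max_{[0,s]}|B|\ge b\big)\Big).$$
We let $T$, $L$, $b$ and $m$ tend to infinity in this order and apply \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(b).]
Let $t\le L\le T$ and $A\in\FF_t$. By the Markov property,
$$\frac{\p_y(A,\ \Gamma_T\le s,\ \Gamma_{L,T}=0)}{q_T(0,0,0)}=\E_y\left[\frac{q_T(L,B_L,0)}{q_T(0,0,0)};\,A,\ \Gamma_L\le s\right].$$
By Proposition~\ref{propTaboo}, Lemma~\ref{lemApriori} and dominated convergence, this tends to $\W_y^L(A,\ \Gamma\le s)$ for $T\to\infty$, uniformly in $A$. Together with Proposition~\ref{propTail}, this shows that $\W_y^L(\Gamma\le s)$ is bounded in $L$, so that $H(y,s)<\infty$. Letting $L\to\infty$, we also obtain
$$\sup_{A\in\FF_t}\left|\frac{\p_y(A,\ \Gamma_T\le s)}{q_T(0,0,0)}-\W_y(A,\ \Gamma\le s)\right|\to0,\quad T\to\infty.$$
Finally, $H(y,s)\ge\W_y^s(\Gamma\le s)=\E_y[h(s,B_s)]>0$. Both claims follow.
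\end{proof}

\section{Proofs of the Remaining Results}
\label{Sec7}
Theorem~\ref{thmLaw} can be read off from the construction of $\W_y$.

\begin{proof}[Proof of Theorem~\ref{thmLaw}.]
The two formulas follow from the definitions, and $H(y,0)=h(0,y)$ follows from \eqref{hInv} and \eqref{regular}. By Theorem~\ref{thmMain}(b), the function $H(y,\cdot)$ is finite.

Let $a>0$ and $\zeta:=\inf\{t\ge0:\Gamma_t=a\}$. If $\zeta<\infty$, then $Z_\zeta\le0$, so the occupation time increases immediately after $\zeta$ by \eqref{regular}. On $\{\Gamma_L=a\}$, we thus almost surely have $\zeta=L$ and hence $h(L,B_L)=0$. This shows $\W_y(\Gamma=a)=0$, so $H(y,\cdot)$ is continuous.

Now let $0\le a<a'<L$. Consider a path which moves quickly to a point outside $D_L$, rests there for a time close to $(a+a')/2$ and then moves quickly to $0$, where it stays. All paths uniformly close to it satisfy $\Gamma_L\in(a,a')$ and $h(L,B_L)>0$. Hence $H(y,a)<H(y,a')$.
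\end{proof}

By Theorems~\ref{thmMain} and~\ref{thmLaw}, the limiting process from an interior point is the taboo process if and only if $I=\infty$. For the first two corollaries, it thus remains to compute $I$.

\begin{proof}[Proof of Corollaries~\ref{corStatic} and~\ref{corMoving}.]
For a constant family, we have $\ell(\rho)=\rho\int_0^\infty\1_{\{r(R)<\rho\}}\D R$. For growing balls, we have $\ell(\rho)=\int_0^\infty\1_{\{f(t)<\rho\}}\D t$. Fubini's theorem gives
$$I=\frac12\int_0^\infty\frac{\D R}{(1\vee r(R))^2}\qquad\text{and}\qquad I=\frac13\int_0^\infty\frac{\D t}{(1\vee f(t))^3},$$
respectively. Since $r$ and $f$ are bounded away from $0$, the claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCone}.]
Here $r(R)$ grows linearly, so $I<\infty$. By \cite{DeB87,BS97}, we have $\p_0(\Gamma_T=0)\sim c\,T^{-\nu/2}$ for $T\to\infty$. Theorem~\ref{thmMain}(b) gives
$$\p_y(\Gamma_T\le a)\sim c\,H(y,a)\,T^{-\nu/2},\quad a>0.$$
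Scaling about the apex shows $\p_y(\Gamma_T\le a)=\p_y(\Gamma_1\le a/T)$. This yields the first claim as well as $H(y,a)=a^{\nu/2}H(y,1)$. The second claim now follows from Theorem~\ref{thmLaw}.
\end{proof}

\begin{thebibliography}{NRY09}
\small
\bibitem[AKS23]{AKS23} F.~Aurzada, M.~Kolb and D.~T.~Schickentanz. Brownian motion conditioned to spend limited time outside a bounded interval -- an extreme example of entropic repulsion. arXiv:2308.04866, 2023.
\bibitem[AS22]{AS22} F.~Aurzada and D.~T.~Schickentanz. Brownian motion conditioned to spend limited time below a barrier. \emph{Stochastic Process. Appl.} 146, 2022. arXiv:2104.06354.
\bibitem[Bar20]{Bar20} A.~Barker. Transience and recurrence of Markov processes with constrained local time. \emph{ALEA} 17, 2020.
\bibitem[BB11]{BB11} I.~Benjamini and N.~Berestycki. An integral test for the transience of a Brownian path with limited local time. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47, 2011.
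\bibitem[BDS01]{BDS01} R.~Ba\~nuelos, R.~D.~DeBlassie and R.~Smits. The first exit time of planar Brownian motion from the interior of a parabola. \emph{Ann. Probab.} 29, 2001.
\bibitem[Bor74]{Bor74} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 1974.
\bibitem[BS97]{BS97} R.~Ba\~nuelos and R.~G.~Smits. Brownian motion in cones. \emph{Probab. Theory Related Fields} 108, 1997.
\bibitem[CM17]{CM17} D.~Cordero-Erausquin and B.~Maurey. Some extensions of the Pr\'ekopa--Leindler inequality using Borell's stochastic approach. \emph{Studia Math.} 238, 2017. arXiv:1512.05131.
\bibitem[Dav89]{Dav89} E.~B.~Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
\bibitem[DeB87]{DeB87} R.~D.~DeBlassie. Exit times from cones in $\R^n$ of Brownian motion. \emph{Probab. Theory Related Fields} 74, 1987.
\bibitem[Doo57]{Doo57} J.~L.~Doob. Conditional Brownian motion and the boundary limits of harmonic functions. \emph{Bull. Soc. Math. France} 85, 1957.
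\bibitem[Kni69]{Kni69} F.~B.~Knight. Brownian local times and taboo processes. \emph{Trans. Amer. Math. Soc.} 143, 1969.
\bibitem[KS16]{KS16} M.~Kolb and M.~Savov. Transience and recurrence of a Brownian path with limited local time. \emph{Ann. Probab.} 44, 2016.
\bibitem[LS02]{LS02} M.~Lifshits and Z.~Shi. The first exit time of Brownian motion from a parabolic domain. \emph{Bernoulli} 8, 2002.
\bibitem[Mos64]{Mos64} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17, 1964.
\bibitem[MW95]{MW95} T.~Meyre and W.~Werner. On the occupation times of cones by Brownian motion. \emph{Probab. Theory Related Fields} 101, 1995.
\bibitem[NRY09]{NRY09} J.~Najnudel, B.~Roynette and M.~Yor. \emph{A Global View of Brownian Penalisations}. MSJ Memoirs 19, 2009.
\bibitem[Pin85]{Pin85} R.~G.~Pinsky. On the convergence of diffusion processes conditioned to remain in a bounded region for large time to limiting positive recurrent diffusion processes. \emph{Ann. Probab.} 13, 1985.
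\bibitem[Pre73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem[Sch26]{Sch26} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744, 2026.
\end{thebibliography}
\end{document}
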